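\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Indecomposability of exceptional modules]{A short proof of the
indecomposability of the exceptional modules of Min\'a\v{c}, Schultz and
Swallow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p^m$th power classes of a cyclic extension of degree $p^n$ form a
Galois module in which at most one indecomposable summand fails to be free
over a quotient of the Galois group. Min\'a\v{c}, Schultz and Swallow
introduced a family of modules $X_{\mathbf{a},d,m}$ to describe this
summand, and proved their indecomposability by a long induction on $m$.

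We give a short, self-contained proof of their theorem under its original
hypotheses, including those for $p=2$. Evaluating the defining relation at
$\sigma=d$ shows that an endomorphism acts on the generators, modulo the
radical, by a triangular matrix with constant diagonal. Every endomorphism
is therefore an integer plus a nilpotent.
\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

\section{Introduction}

\subsection{Motivation}

When a field $K$ has enough roots of unity, Kummer theory describes its
abelian extensions of exponent dividing $p^m$ by means of the group
$J_m=K^\times/K^{\times p^m}$. If $K/F$ is Galois with group $G$, then the
action of $G$ on $J_m$ records which of these extensions are Galois over
$F$. This is a reason to seek a decomposition of $J_m$ into indecomposable
modules.

Suppose that $G$ is cyclic of order $p^n$. The module $J_1$ was studied for
local fields by Faddeev \cite{F} and Borevi\v{c} \cite{Bo}, and was
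determined for general fields in \cite{MS,MSS}. Here indecomposables are
easy to recognize, since they are the nonzero cyclic modules. For $m>1$ an
indecomposable module can need many generators, and the representation
theory is much harder (see \cite{Szekeres,Thevenaz}).

Min\'a\v{c}, Schultz and Swallow nevertheless decomposed $J_m$ for every
$m$ in \cite{MSS2b}. If $F$ contains a primitive $p$th root of unity, and
$-1$ is a norm from $K$ when $p^n=2$, then $J_m$ is a sum of modules free
over quotients of $G$ and one exceptional module $X_{\mathbf{a},d,m}$. The
arithmetic meaning of $\mathbf{a}$ and $d$ is the subject of \cite{MSS2c}.

The indecomposability of $X_{\mathbf{a},d,m}$ is the main theorem of
\cite{MSS2a}, which contains the only earlier proof that we know. That proof
is an induction on $m$. It uses the Krull--Schmidt theorem to identify two
hypothetical summands modulo $p^{m-1}$, and then shows that they intersect,
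through a case analysis and a computation of annihilators of ideals with
several generators. The purpose of this paper is to give a direct proof
which needs none of these steps.

\subsection{Statement of the main theorem}

Let $p$ be a prime, let $m,n\ge 1$, and let $G=\langle\sigma\rangle$ be
cyclic of order $p^n$. As in \cite{MSS2a}, we write $G_a$ for its quotient
of order $p^a$, and we put $R_k=\Z/p^k\Z$ and $U_k=1+p^k\Z$. Given $d\in\Z$
and $\mathbf{a}=(a_0,\dots,a_{m-1})\in\{-\infty,0,\dots,n\}^m$, let
$X=X_{\mathbf{a},d,m}$ be the $R_mG$-module with generators
$y,x_0,\dots,x_{m-1}$ and relations
\begin{equation}\label{eq:X}
  (\sigma-d)y=\sum_{j=0}^{m-1}p^jx_j,
  \qquad \sigma^{p^{a_j}}x_j=x_j\quad(0\le j<m).
\end{equation}
If $a_j=-\infty$, then the last relation means $x_j=0$, and the number
$p^{a_j}$ is taken to be $0$.

\begin{theorem}\label{th:main}
Assume the following conditions.
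\begin{enumerate}
\item[(I)] $d\in U_1$.
\item[(II)] $d^{p^{a_i}}\in U_{i+1}$ for $0\le i<m$.
\item[(III)] If $0\le j<i<m$ and $a_i\ne-\infty$, then $a_j+(i-j)<a_i$.
  In the case $p=2$, $d\notin U_2$, $j=0$, $a_0=0$, we require only that
  $a_i\ge1$.
\item[(IV)] If $p=2$ and $n=1$, then $a_0=-\infty$.
\item[(V)] If $p=2$, $a_0=0$, and $d\in -U_v\setminus -U_{v+1}$ with
  $v\ge2$, then $a_i>i-v+1$ whenever $v\le i<m$ and $a_i\ne-\infty$.
\end{enumerate}
Then every endomorphism of $X_{\mathbf{a},d,m}$ is the sum of an integer
scalar and a nilpotent endomorphism, and $X_{\mathbf{a},d,m}$ is an
indecomposable $R_mG$-module.
\end{theorem}

The indecomposability statement is \cite[Theorem~1]{MSS2a}. Up to a change
of indices, (I)--(V) are the hypotheses of that theorem as they are listed
at the start of \cite[\S4]{MSS2a}.

The idea of the proof can be seen when $m=2$, $\mathbf{a}=(-\infty,0)$ and
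$d=1$. Then $X$ is free over $\Z/p^2\Z$ on $y$ and $x_1$, and $\sigma-1=pN$,
where $Ny=x_1$ and $Nx_1=0$. An endomorphism commutes with $pN$, so it
commutes with $N$ modulo $p$. Modulo $p$ it is therefore triangular with
equal diagonal entries. In general we compare $y$ with one $x_i$ at a time,
working modulo $p^{i+1}$. The generators $x_j$ with $j>i$ then disappear
from the first relation in \eqref{eq:X}, and the contributions of those with
$j<i$ disappear when we put $\sigma=d$.

Norm operators and their evaluation at $d$ are taken from \cite{MSS2a}. In
particular, the divisibility in Lemma~\ref{le:norm} below occurs there in
the proof of Lemma~4.5, where it is deduced from Lemma~2.3. We give a
direct proof of it. Detecting indecomposability through a local
endomorphism ring is a classical method (see \cite[\S12]{AF}). What we add
is the comparison of diagonal entries just described. No result of
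\cite{MSS2a} is assumed.

\subsection{Outline of paper}

In section~\ref{se:norm} we extract from (III)--(V) the numerical facts
that we need. This is the only place where $p=2$ requires attention. In
section~\ref{se:modules} we map $X$ to a module with two generators and
examine the fixed elements of that module. Theorem~\ref{th:main} is proved
in section~\ref{se:proof}.

\section{Norm Operators}\label{se:norm}

From now on we assume (I)--(V), and we set
\[
  t=\sigma-1,\qquad S=\{i: 1\le i<m,\ a_i\ne-\infty\}.
\]
Elements of the polynomial ring $\Z[\sigma]=\Z[t]$ keep their names in its
quotients. If $q$ is a power of $p$, then
\begin{equation}\label{eq:modp}
  \sigma^q-1\equiv t^q,\qquad
  1+\sigma+\dots+\sigma^{q-1}\equiv t^{q-1}\pmod p.
\end{equation}

\begin{definition*}
Let $\phi_d:\Z[\sigma]\to\Z$ be evaluation at $\sigma=d$. For $0\le b<a$,
the \emph{norm operator} $P(a,b)$ is the polynomial
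\begin{equation}\label{eq:P}
  P(a,b)=\frac{\sigma^{p^a}-1}{\sigma^{p^b}-1}
  =\prod_{k=b}^{a-1}\bigl(1+\sigma^{p^k}+\dots+\sigma^{(p-1)p^k}\bigr).
\end{equation}
\end{definition*}

\begin{lemma}\label{le:norm}
Suppose that $i\in S$, $0\le j<i$, and $a_j\ne-\infty$. Then
\[
  a_j<a_i,\qquad p^{a_j}+1<p^n,\qquad
  p^j\phi_d(P(a_i,a_j))\equiv0\pmod{p^{i+1}}.
\]
\end{lemma}

\begin{proof}
By (I), each factor of the product in \eqref{eq:P} evaluates to a multiple
of $p$. Outside the exceptional case of (III) we have
$a_i-a_j\ge i-j+1\ge2$. Since $a_i\le n$, all three claims follow.

In the exceptional case, $p=2$, $4\mid 1+d$, $j=a_0=0$, and $a_i\ge1$.
Condition (IV) gives $n\ge2$, so the two inequalities hold. The integer
$\phi_d(P(a_i,0))$ is the product of $1+d$ and $a_i-1$ even numbers. If
$2^{i+1}\mid 1+d$ we are done. Otherwise the $2$-adic valuation $v$ of
$1+d$ satisfies $2\le v\le i$, and (V) gives $v+a_i-1\ge i+1$.
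\end{proof}

\section{$R_mG$-Modules with Two Generators}\label{se:modules}

Fix $i\in S$. We construct a module that keeps track of $y$ and $x_i$
modulo $p^{i+1}$.

\begin{definition*}
Let $B_i$ be the quotient ring $R_{i+1}G_{a_i}/(p^it^{p^n-1})$. Let $Y_i$
be the additive group $R_{i+1}\times B_i$, with $\sigma$ acting by
\[
  \sigma(c,g)=(dc,\ \sigma g+p^ic).
\]
\end{definition*}

By (I) and (II), evaluation at $d$ induces a ring homomorphism
$\phi_d:B_i\to R_{i+1}$. Since $R_{i+1}G_{a_i}$ is free over $R_{i+1}$,
multiplication by $p^i$ identifies $\Fp G_{a_i}=\Fp[t]/(t^{p^{a_i}})$ with
$p^iR_{i+1}G_{a_i}$. Hence, if $L=\min\{p^{a_i},\,p^n-1\}$, then for
$f\in\Z[\sigma]$ we have
\begin{equation}\label{eq:layer}
  p^if=0\text{ in }B_i
  \quad\Longleftrightarrow\quad
  t^L\text{ divides }f\text{ in }\Fp[t].
\end{equation}

Let $q$ be a power of $p$. Iterating the action of $\sigma$, and using
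$p^id=p^i$ in $B_i$ together with \eqref{eq:modp}, we find
\begin{equation}\label{eq:power}
  (\sigma^q-1)(c,g)
  =\bigl((d^q-1)c,\ (\sigma^q-1)g+p^it^{q-1}c\bigr).
\end{equation}
This vanishes for $q=p^n$, by (II) and the definition of $B_i$. As
$i+1\le m$, it follows that $Y_i$ is an $R_mG$-module. Moreover
$(\sigma-d)(1,0)=p^i(0,1)$, and $\sigma^{p^{a_i}}$ fixes $(0,1)$. So there
is a homomorphism
\[
  \pi_i:X\to Y_i,\qquad
  y\mapsto(1,0),\quad x_i\mapsto(0,1),\quad x_j\mapsto0\ \ (j\ne i).
\]

\begin{lemma}\label{le:fixed}
Suppose that $0\le j\le i$ and $a_j\ne-\infty$, and that $(c,g)\in Y_i$ is
fixed by $\sigma^{p^{a_j}}$.
\begin{enumerate}
\item If $j=i$ and $a_i<n$, then $c\equiv0\pmod p$.
\item If $j<i$, then $p^j\phi_d(g)=0$ in $R_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=p^{a_j}$. By \eqref{eq:power},
\begin{equation}\label{eq:fixed}
  (\sigma^q-1)g+p^it^{q-1}c=0\quad\text{in }B_i.
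\end{equation}

(1). Here $\sigma^q=1$ in $B_i$, so $p^it^{q-1}c=0$. Since $L=q$, the claim
follows from \eqref{eq:layer}.

(2). By \eqref{eq:fixed}, the image of $g$ in $B_i/p^iB_i=R_iG_{a_i}$ is
fixed by $\sigma^q$. Its coefficients are therefore constant on the cosets
of the subgroup $\langle\sigma^q\rangle$ of $G_{a_i}$. The elements of this
subgroup have sum $P(a_i,a_j)$, so
\[
  g=P(a_i,a_j)h+p^if\quad\text{for some }h,f\in\Z[\sigma].
\]
Since $(\sigma^q-1)P(a_i,a_j)=0$ in $B_i$, equation \eqref{eq:fixed} becomes
\[
  p^it^{q-1}(c+tf)=0.
\]
The two inequalities in Lemma~\ref{le:norm} give $L\ge q+1$, so by
\eqref{eq:layer}, $t^2$ divides $c+tf$ in $\Fp[t]$. As $c$ is a constant,
this forces $f\in(p,t)$, and hence $\phi_d(p^if)=0$ in $R_{i+1}$. Thus
$p^j\phi_d(g)=p^j\phi_d(P(a_i,a_j))\phi_d(h)$, which is zero by
Lemma~\ref{le:norm}.
\end{proof}

\section{Indecomposability of $X_{\mathbf{a},d,m}$}\label{se:proof}

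Let $\Ic$ be the ideal $(p,t)$ of $R_mG$. It is nilpotent, since $p^m=0$ and
$t^{p^n}\in pR_mG$. Modulo $\Ic$, the relations \eqref{eq:X} say exactly
that $x_j=0$ for $j\notin S$. Hence $X/\Ic X$ has an $\Fp$-basis consisting
of $y$ and the $x_i$ with $i\in S$; in particular $X\ne0$. By the
\emph{coordinates} of an element of $X$ we mean those of its class in this
basis.

The map $\pi_i$ computes two of these coordinates: if $\pi_i(u)=(c,g)$, then
the $y$- and $x_i$-coordinates of $u$ are $c$ and $\phi_d(g)$ modulo $p$.
Indeed, this is true when $u$ is one of the generators, and the additive map
$(c,g)\mapsto(c,\phi_d(g))\bmod p$ is $\sigma$-invariant because $d\in U_1$
and $i\ge1$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\theta$ be an endomorphism of $X$, and let $\lambda\in\Z$ represent the
$y$-coordinate of $\theta(y)$. We claim that the following hold for each
$i\in S$.
\begin{enumerate}
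\item[(a)] For $j<i$, the $x_i$-coordinate of $\theta(x_j)$ is $0$.
\item[(b)] The $x_i$-coordinate of $\theta(x_i)$ is $\lambda$.
\item[(c)] If $a_i<n$, the $y$-coordinate of $\theta(x_i)$ is $0$.
\item[(d)] If $a_i=n$, the $x_i$-coordinate of $\theta(y)$ is $0$.
\end{enumerate}

Write $\pi_i\theta(y)=(c,g)$ and $\pi_i\theta(x_j)=(c_j,g_j)$. The element
$(c_j,g_j)$ is zero if $a_j=-\infty$, and is fixed by $\sigma^{p^{a_j}}$
otherwise. So Lemma~\ref{le:fixed}(1) gives (c), and Lemma~\ref{le:fixed}(2)
gives
\begin{equation}\label{eq:lower}
  p^j\phi_d(g_j)=0\ \text{ in }R_{i+1}\qquad(j<i).
\end{equation}
In particular $p$ divides $\phi_d(g_j)$ for $j<i$, which is (a).

For (b), apply $\pi_i\theta$ to the first relation in \eqref{eq:X}. The
second component of the result is
\[
  (\sigma-d)g+p^ic=\sum_{j=0}^{m-1}p^jg_j.
\]
Now apply $\phi_d$. The term $(\sigma-d)g$ vanishes, the terms with $j<i$
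vanish by \eqref{eq:lower}, and those with $j>i$ vanish because $p^{i+1}=0$.
We are left with $p^ic=p^i\phi_d(g_i)$ in $R_{i+1}$. Hence
$\phi_d(g_i)\equiv c\equiv\lambda\pmod p$, which is (b).

For (d), suppose that $a_i=n$. Modulo $pX$ we have $ty\equiv x_0$ and
$t^{p^{a_0}}x_0\equiv0$, so $t^{p^{a_0}+1}y\in pX$. Applying $\pi_i\theta$
and then the $G$-linear projection $Y_i\to B_i/pB_i$, we obtain
\[
  t^{p^{a_0}+1}g=0\quad\text{in }B_i/pB_i=\Fp[t]/(t^{p^n}).
\]
We have $p^{a_0}+1<p^n$, trivially if $a_0=-\infty$ and by
Lemma~\ref{le:norm} otherwise. Therefore $g\in(p,t)$, so $p$ divides
$\phi_d(g)$. This is (d).

Order the basis of $X/\Ic X$ as follows: first the $x_i$ with $a_i<n$, by
increasing $i$; then $y$; then the $x_i$ with $a_i=n$, if there is one. By
Lemma~\ref{le:norm} the $a_i$ increase strictly along $S$, so only the
largest $i\in S$ can have $a_i=n$. Now (a), (c) and (d) say that the matrix
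of $\theta$ on $X/\Ic X$ is triangular, and (b) says that each diagonal
entry is $\lambda$. Thus some power of $\theta-\lambda$ maps $X$ into
$\Ic X$. Since $\Ic$ is nilpotent, so is $\theta-\lambda$.

It follows that $\theta$ is nilpotent if $p\mid\lambda$, and invertible
otherwise. The projection onto a nonzero proper direct summand would be
neither. Hence $X$ is indecomposable.
\end{proof}

\end{document}
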